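# Scaling limits for coarsening in a two-species zero-range process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-species zero-range process of Großkinsky and Hanney, whose coarsening exponents were predicted heuristically. Starting from macroscopic clusters on a critical background, we prove that the cluster masses converge in the thermodynamic limit to solutions of explicit equations, in every condensate phase and for every bias. This establishes all the predicted time scales, with their amplitudes, and gives the crossover between driven and symmetric hopping. It also disproves the predicted slaving of one species to the other. For driven induced condensation we prove the growth law of the mean condensate size up to logarithms.

## I. Introduction

Zero-range processes with suitably decreasing hop rates condense above a critical density [2]. They reach the condensed state by coarsening, in which heavily occupied sites trade particles until one is left [3,4]. With two species there are several condensate phases [5–7]. Großkinsky and Hanney [1] predicted the coarsening exponent of each, for driven and for symmetric hopping on a ring. Their argument starts from finitely many macroscopic clusters on a stationary background. It assumes that the background stays stationary while excess particles cross it as independent random walkers.

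Rigorous work on coarsening mostly concerns one species on a fixed finite set, where there is no background. The occupation numbers then have a fluid limit [8] and, for rates $1+b/k$, an absorbed diffusion limit [9,10]. In the thermodynamic limit the stationary motion of a single condensate has been treated [11]. For two species there are results on subcritical hydrodynamics [12] and, with different rates, on condensate motion on a fixed set [13]. Deterministic mass exchange between neighbours has been studied as a model in itself, with one-sided bounds [14] and special solutions of the expected growth [15]. To our knowledge, no exponent of [1] has been derived from the particle dynamics.

This paper derives the equations of motion of the clusters. We keep the starting point of [1] as an initial condition and make no assumption about the subsequent dynamics. Nucleation of the clusters from a uniform state is not treated. The harmonic test functions we use appear in [9,10] on fixed sets. The main new step is to control the background over the whole coarsening time. For this we combine time reversal, as in fluctuation relations [16], with a tilted product measure in the spirit of Yau's method [17].

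Section II defines the model. Section III states the results and collects the random walk estimates. Section IV gives the proofs and compares the results with [1]. We conclude in Section V, and a finite size estimate is proved in the appendix.

## II. Model

### A. Definition and steady state

Each site $x$ of a ring of $L$ sites holds $k(x)=(k_1(x),k_2(x))$ particles. With $b,c,\gamma>0$ and $u(k)=\ln(1+b/(k+1)^\gamma)$, the hop rates of [1] are

$$g_1=(1+c/k_1)\,e^{-k_2[u(k_1-1)-u(k_1)]},\qquad g_2=e^{u(k_1)},\tag{1}$$

and $g_a=0$ if $k_a=0$. Both are bounded. A particle hops right with probability $p$ and left with probability $q=1-p$. The bias $v=p-q\ge0$ may depend on $L$, and we assume $vL\to w\in[0,\infty]$.

The product measure $\pi$ with marginal

$$\nu(k)\propto z_1^{k_1}z_2^{k_2}\,\frac{k_1!}{(1+c)_{k_1}}\,e^{-k_2u(k_1)}\tag{2}$$

is stationary [5,6]. The fraction in (2) is of order $(k_1+1)^{-c}$. We have $\langle g_a\rangle_\nu=z_a$, and time reversal under $\pi$ exchanges $p$ and $q$.

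### B. Condensate phases

The background in each phase is given by (2) with the following fugacities [1].

- **Phase A:** $z_1=1$, $0<z_2<1$ and $c>2$. Species 1 condenses.
- **Phase B:** $z_1=e^{-\theta}$ with $\theta>0$, and $z_2=1$. Species 2 condenses.
- **Phase C:** $z_1=z_2=1$ and $c>\max(2+\gamma,1+2\gamma)$. Both species condense.

The background densities $\rho_a=\langle k_a\rangle_\nu$ are finite. Cluster masses will be vectors with one component for each condensing species.

## III. Coarsening

### A. Relaxation dynamics

Fix $n\ge2$ cluster sites $S=\{x_1,\dots,x_n\}$ in cyclic order, with $(x_{i+1}-x_i)/L\to l_i>0$, and masses $m_i(0)$ with positive components. Initially all sites are independent. The *bulk* sites, those outside $S$, have law $\nu$. Site $x_i$ has law $\nu$ conditioned on $|k_a-Lm_{a,i}(0)|\le L/\ln L$ for each condensing species $a$.

Each regime has an exponent $\sigma$ and a cluster free energy $e$, where $\kappa=b^{1-\sigma}(\theta/\gamma)^\sigma$. In this table the subscripts denote species.

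| Phase | $\sigma$ | $e$ |
|---|---|---|
| A | $1$ | $c\ln m_1$ |
| B | $\gamma/(1+\gamma)$ | $\kappa\, m_2^{1-\sigma}/(1-\sigma)$ |
| C, $\gamma<1$ | $\gamma$ | $b\,m_2/m_1^{\gamma}$ |
| C, $\gamma=1$ | $1$ | $c\ln m_1+b\,m_2/m_1$ |
| C, $\gamma>1$ | $1$ | $c\ln m_1$ |

From now on time is measured in units of

$$\tau=R\,L^{1+\sigma},\qquad R=\frac{L}{1+vL}.\tag{3}$$

Let $M_i(t)$ consist of the condensing components of $k(x_i,t)/L$. Let $Q$ be the Markov generator on the clusters in which the gap $l_i$ contributes the rates

$$i\to i+1:\ \ r_i=\frac{w}{(1+w)(1-e^{-2wl_i})},\qquad i+1\to i:\ \ r_i\,e^{-2wl_i}.$$

For $w=0$ both rates equal $1/(2l_i)$, and for $w=\infty$ they are $1$ and $0$. The limit equation is

$$dm_i=\sum_j\nabla e(m_j)\,Q_{ji}\,dt+\mathbf 1_{\{\sigma=1\}}\,dB_i .\tag{4}$$

Here $B$ is a Brownian motion with covariance $-(Q+Q^{T})t$ for each species, and the two species have independent noises.

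In phase B we continue (4) for all times. Since $\dot m_i\ge-Cm_i^{-\sigma}$, the bounded function $m_i^{1+\sigma}$ is monotone up to a linear term. Hence all masses have limits at the first time one of them vanishes. Vanished clusters then stay at zero, and $Q$ is recomputed for the survivors. For a single survivor $Q=0$.

**Theorem 1.** *Let $L\to\infty$ with $T$ fixed.*

*(a) If $\sigma<1$ and the solution of (4) has positive components on $[0,T]$, then $\sup_{t\le T}|M(t)-m(t)|\to0$ in probability.*

*(b) In phase B this holds for every $T$, through all evaporations.*

*(c) Let $\sigma=1$, and let the box $\mathcal B_\varepsilon=\{\varepsilon<m_{a,i}<1/\varepsilon\ \text{for all }a,i\}$ contain $m(0)$. Then $M$, stopped on leaving $\mathcal B_\varepsilon$, converges in law on $[0,T]$ to the solution of (4) stopped in the same way.*

*In each case, uniformly over the same times and with probability tending to one, every bulk site holds $o(L)$ particles of each condensing species.*

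The second result follows the driven limit of phase B through many evaporations. Take $m_j(0)=\xi_j/n$, where the $\xi_j\ge1$ are independent and identically distributed. We assume that they have a bounded density, unbounded support and a finite exponential moment. Let $N_n(t)$ be the number of clusters left at time $t/(\kappa n^{1+\sigma})$ in the limit given by Theorem 1(b).

**Theorem 2.** *In phase B with $w=\infty$, let $\beta=(1+\gamma)/(1+2\gamma)$. For all large $t$,*

$$\frac{t^{-\beta}}{C(\ln t)^4}\le\liminf_{n\to\infty}\frac{\langle N_n(t)\rangle}{n}\le\limsup_{n\to\infty}\frac{\langle N_n(t)\rangle}{n}\le C\,t^{-\beta}\ln t .$$

Since mass is conserved, the mean condensate size grows as $t^\beta$ up to logarithms.

### B. Random walk arguments

We write w.h.p. for "with probability tending to one". The initial state has at most $CL$ particles w.h.p., and we discard the complementary event. We abbreviate $g_a(x)=g_a(k(x))$.

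Put $\nabla_\pm\phi(x)=\phi(x\pm1)-\phi(x)$ and

$$A=p\nabla_++q\nabla_-,\qquad \Gamma(\phi,\phi')=p\,\nabla_+\phi\,\nabla_+\phi'+q\,\nabla_-\phi\,\nabla_-\phi' .$$

A star denotes exchange of $p$ and $q$. We have $\sum_xA\phi=0$ and $\sum_x\Gamma(\phi,\phi')=-\sum_x(\phi A\phi'+\phi'A\phi)$. For every $\phi$,

$$\sum_x\phi(x)k_a(x,t)-\tau\int_0^t\sum_xg_a(x)A\phi(x)\,ds\tag{5}$$

is a martingale. The bracket of two such martingales grows at rate $\tau\sum_xg_a\Gamma(\phi,\phi')$ for equal species and vanishes for different species.

Let $h_i(x)$ be the probability that the walk generated by $A$, started at $x$, first meets $S$ at $x_i$. Then $Ah_i$ vanishes off $S$, and the matrix

$$Q^L_{ji}=R\,Ah_i(x_j)=R\,A^*h_j^*(x_i)$$

has zero row and column sums. The two expressions agree because both equal $R\sum_xh_j^*Ah_i$.

By the gambler's ruin formula, a gap of $\ell$ bonds contributes $v/(1-(q/p)^\ell)$ to $Q^L/R$ in the forward direction, read as $1/(2\ell)$ if $v=0$. In the backward direction it contributes $(q/p)^\ell$ times this. Both contributions are at most $v+1/\ell$, and $Q^L\to Q$.

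For the condensing components put $X_i=L^{-1}\sum_xh_i(x)k(x)$ and $\hat g_j=L^\sigma(g(x_j)-1)$. Then (5) gives the exact relation

$$X_i(t)=X_i(0)+\int_0^t\sum_j\hat g_j\,Q^L_{ji}\,ds+\text{a martingale with bracket }O(L^{\sigma-1}t).\tag{6}$$

The difficulty is that $X_i$ also counts particles stored in the bulk. We use three lemmas to deal with them.

**Lemma 1.** *Let $\bar g_a=L^{-1}\sum_yg_a(y)$. Uniformly in $x$,*

$$\Big\langle\sup_{t\le T}\Big|\int_0^t(g_a(x)-\bar g_a)\,ds\Big|\Big\rangle\to0 .$$

*Proof.* Let $L\phi(y)$ be the mean time for the walk to reach $x$ from $y$. It is at most $C\min(L^2,L/v)$, so $0\le\phi\le CR$. Moreover $A\phi=\mathbf 1_{\{x\}}-1/L$, so $\sum\Gamma(\phi,\phi)\le CR$. By (5) and Doob's inequality the expectation is at most $C(RL+\sqrt{R\tau})/\tau\to0$. ∎

**Lemma 2.** *If the initial measure is at most $\Theta\pi$, a set $\mathcal A$ of configurations is visited before time $T$ with probability at most $C\Theta L^4\pi(\mathcal A)$.*

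*Proof.* The bound $\Theta\pi$ persists by stationarity. A visit implies either a jump out of $\mathcal A$ or presence in $\mathcal A$ at time $T$. The total jump rate is at most $CL\tau\le CL^4$. ∎

**Lemma 3.** *Let $\zeta_a(t,x)>-1$ be deterministic and smooth in $t$. Let $\eta_t$ be the configuration and $\Psi_t=\prod_{a,x}(1+\zeta_a(t,x))^{k_a(x)}$. Put*

$$F_t=\ln\frac{\Psi_t(\eta_t)}{\Psi_0(\eta_0)}+\int_0^t\Big[\tau\sum_{a,x}\frac{g_a(x)\,A^*\zeta_a(s,x)}{1+\zeta_a(s,x)}-(\partial_s\ln\Psi_s)(\eta_s)\Big]ds .$$

*Then $P_\pi(F_t\le f,\ \eta_t=\eta)\le e^f\pi(\eta)$ for all $f$ and $\eta$.*

*Proof.* Given $\eta_t=\eta$, the reversed path is the process with $p$ and $q$ exchanged. The first term of the integrand is its generator applied to $\Psi_s$, divided by $\Psi_s$. Thus $e^{-F_t}$ is the final value of the exponential martingale of the reversed process, and has conditional mean one. Apply Markov's inequality. ∎

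## IV. Coarsening scaling laws

### A. Phase B, and phase C with $\gamma<1$

#### 1. Static estimates

Put $W=L^{1-\sigma}$ and $E(m)=\sum_ie(m_i)$. For each condensing species, the mass held by large bulk sites is

$$Y_a=\frac1L\sum_{x\notin S}k_a(x)\mathbf 1\{k_a(x)>L^{\sigma/4}\},\qquad Y=\sum_aY_a .$$

In phase B define $\delta_i$ by

$$k_1(x_i)=(1+\delta_i)\big(b\gamma k_2(x_i)/\theta\big)^{1/(1+\gamma)} .$$

It measures the deviation from the relation between the species found in [1]. In phase C set $\delta_i=0$. Our aim is to keep $D=Y+\sum_i\delta_i^2$ small.

Let $M_i$ lie in a compact set of positive masses and let $|\delta_i|\le1/2$. Expanding (1) and (2) gives, uniformly,

$$-\frac{\ln\nu(k(x_i))}{W}=e(M_i)\,\frac{\gamma(1+\delta_i)+(1+\delta_i)^{-\gamma}}{1+\gamma}+o(1)\ \ge\ e(M_i)+c_0\delta_i^2-o(1),\tag{7}$$

$$\hat g_i=\nabla e(M_i)(1+\delta_i)^{-\gamma}+o(1),\tag{8}$$

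with $c_0>0$. In phase B we also have

$$g_1(x_i)=\exp\big(-\theta(1+\delta_i)^{-1-\gamma}\big)+o(1).\tag{9}$$

Next let $h$ be one of the $h_i$ or $h_i^*$. Hoeffding's inequality shows that

$$\frac1L\sum_{x\notin S}h(x)\big(k_a(x)\mathbf 1\{k_a(x)\le L^{\sigma/4}\}-\rho_a\big)=o(1),\qquad \bar g_1=z_1+o(1),\tag{10}$$

outside a set of $\pi$-measure at most $\exp(-L^{1-3\sigma/4})$. By Lemma 2, (10) holds w.h.p. at all times up to $T$ whenever the initial measure is at most $e^{CW}\pi$.

**Lemma 4.** *For every $\lambda>0$ there is $y_0>0$ such that $\langle e^{\lambda WY_2}\mathbf 1\{Y\le y_0\}\rangle_\pi\le e^{o(W)}$.*

*Proof.* We first choose a function $f$ with $\langle k_2e^{f}\rangle_\nu<\infty$. In phase C take $f=k_2u(k_1)/2$. The sum over $k_2$ is then of order $(k_1+1)^{2\gamma}$, and $c>1+2\gamma$. In phase B take $f$ to be a small multiple of $k_2^{1-\sigma}$. This works because either $k_1+1\ge k_2^{1-\sigma}$ or $k_2u(k_1)\ge k_2^{1-\sigma}/C$.

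On $\{Y\le y_0\}$, each bulk site has at most $y_0L$ particles of each condensing species. For small $y_0$ this gives $\lambda L^{-\sigma}k_2\le f$ in both phases. Using $e^s\le1+se^s$, on this event

$$e^{\lambda WY_2}\le\prod_{x\notin S}\Big(1+\lambda L^{-\sigma}k_2(x)\,e^{f(k(x))}\,\mathbf 1\{k_2(x)>L^{\sigma/4}\}\Big).$$

The factors are independent and each has mean $1+o(L^{-\sigma})$. ∎

#### 2. Propagation over a short time

Call a sequence of laws *$\varepsilon$-prepared for $(S,m)$* if, after removal of a part of mass $o(1)$,

- it is bounded by $e^{W(E(m)+\varepsilon)}\pi$, and
- it is supported on configurations with $O(L)$ particles, $|M-m|\le\varepsilon$ and $D\le\varepsilon$.

**Proposition.** *Let $\mathcal K$ be a compact set of positive masses. There are $t_0,\varepsilon_0,C_0>0$ with the following property. Suppose $m(t)\in\mathcal K$ solves (4) on $[0,t_1]$ with $t_1\le t_0$, and the initial law is $\varepsilon$-prepared for $(S,m(0))$ with $0<\varepsilon\le\varepsilon_0$. Then w.h.p. $|M-m|+D\le C_0\varepsilon$ on $[0,t_1]$, and the law at time $t_1$ is $C_0\varepsilon$-prepared for $(S,m(t_1))$.*

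*Proof.* Put $\Delta=M-m$ and $\mu_i(t)=\nabla e(m_i(t))$. Let $d\ge\varepsilon$ be a small number to be chosen. Constants below do not depend on $\varepsilon$ or $d$.

Let $G$ be the event that, throughout $[0,t_1]$, (10) holds and both the martingales in (6) and the integrals in Lemma 1 at the cluster sites are $o(1)$. It occurs w.h.p. Let $G_t$ be the part of $G$ on which $D\le2d$ throughout $[0,t]$. We work on $G_t$.

*Step 1: the forward equation.* In phase B, (9) reads

$$g_1(x_i)=z_1\big[1+\theta(1+\gamma)\delta_i+O(\delta_i^2)\big]+o(1).$$

Lemma 1 and (10) therefore give

$$\int_0^t\delta_i\,ds=O(td)+o(1).\tag{11}$$

Integration by parts extends (11) to integrals against smooth deterministic weights. By (8),

$$\hat g_i-\mu_i=\nabla^2e(m_i)\Delta_i-\gamma\mu_i\delta_i+O(|\Delta|^2+d)+o(1).\tag{12}$$

By (10), $X_i=M_i+\text{const}+O(Y)+o(1)$. Subtracting (4) from (6) and using (11) and (12), we find $|\Delta(t)|\le Cd+C\int_0^t|\Delta|\,ds$. Hence

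$$|\Delta|\le Cd .\tag{13}$$

These estimates are valid until $M$ leaves a fixed compact neighbourhood of $\mathcal K$. For small $d$, (13) shows that it does not leave.

*Step 2: the reversed dynamics.* Apply Lemma 3 with

$$\zeta(t,x)=L^{-\sigma}\sum_ih_i^*(x)\mu_i(t)$$

for the condensing species, and $\zeta=0$ otherwise. Then $A^*\zeta$ vanishes off $S$, sums to zero, and equals $L^{-\sigma}R^{-1}(\dot m_i+o(1))$ at $x_i$. Because it sums to zero, we may subtract $1$ from $g/(1+\zeta)$ in the definition of $F_t$. With $X_i^*=L^{-1}\sum_xh_i^*k$ this gives

$$\frac{F_t}{W}=\big[\mu\cdot X^*\big]_0^t-\int_0^t\dot\mu\cdot X^*\,ds+\int_0^t(\hat g-\mu)\cdot\dot m\,ds+o(1).$$

By (10), $X_i^*=m_i+\Delta_i+Y_i^*+\text{const}+o(1)$, where $Y^*_{a,i}\ge0$ and $\sum_iY^*_{a,i}=Y_a$. The constant drops out, and $m$ contributes $E(m(t))-E(m(0))$.

Now insert (12). The integrals linear in $\Delta$ cancel, because $\dot\mu_i=\nabla^2e(m_i)\dot m_i$ and the Hessian is symmetric. The integral linear in $\delta$ is controlled by (11). We are left with

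$$F_t/W=E(m(t))-E(m(0))+\mu(t)\cdot\big(\Delta(t)+Y^*(t)\big)+O(\varepsilon+td).$$

By (13), $E(m)+\mu\cdot\Delta=E(M)+O(d^2)$. In phase C we have $\partial_1e<0$, and in phase B we have $Y=Y_2$. So in both cases

$$\mu\cdot Y^*\le\lambda Y_2-c_1Y$$

for some $\lambda$ and some $0<c_1\le c_0$. Lemma 3 and the bound on the initial law yield

$$P(G_t,\ \eta_t=\eta)\le\pi(\eta)\exp\Big\{W\big[E(M)+\lambda Y_2-c_1Y+C_1(\varepsilon+td+d^2)\big]\Big\},\tag{14}$$

where $M$ and $Y$ are evaluated at $\eta$. We may take $C_1\ge c_1$.

*Step 3: $D$ stays small.* Sum (14) over configurations that satisfy (13) and $d<D\le2d$. The cluster sites take polynomially many values. By (7), their weights cancel $E(M)$ and leave $-c_0\sum\delta_i^2$ in the exponent. Lemma 4 handles the bulk once $2d\le y_0$. Thus

$$P(G_t,\ D(t)>d)\le\exp\Big\{W\big[-c_1d+C_1(\varepsilon+t_0d+d^2)+o(1)\big]\Big\}.$$

Choose $t_0=c_1/(4C_1)$ and $d=4C_1\varepsilon/c_1$. Take $\varepsilon_0$ so small that $d\le c_1/(4C_1)$ and the earlier smallness conditions hold. The bound becomes $\exp(-c_1dW/4+o(W))$.

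Take a union bound over a time grid of mesh $L^{-10}$. W.h.p. no cell of the grid contains two jumps, and one jump changes $D$ by $o(1)$. A first passage above $d$ would therefore be seen at a grid time. So $D\le d$ on $[0,t_1]$ w.h.p. The claims now follow from (13) and from (14) at $t=t_1$. ∎

#### 3. Proof of Theorem 1(a) and (b)

The initial law is $\varepsilon$-prepared for every $\varepsilon>0$. Indeed, by (7) the $i$th conditioning event has probability at least $e^{-W(e(m_i(0))+o(1))}$. Laplace's method applied to (2) gives $\delta_i\to0$. Finally $\langle Y\rangle\to0$, because $\rho_a<\infty$. Finitely many applications of the Proposition, followed by $\varepsilon\to0$, prove (a). The claim about bulk sites follows from $Y\to0$.

For (b), let $T_1$ be the first evaporation time and $S'$ the set of survivors. At time $T_1-s$ the law is $\varepsilon$-prepared for $(S,m(T_1-s))$, for every $\varepsilon$. Now regard the evaporating clusters as bulk sites. This adds their masses to $Y$ and removes their free energies from $E$, and both changes vanish as $s\to0$. The law is therefore $\varepsilon(s)$-prepared for $(S',m(T_1))$, with $\varepsilon(s)\to0$.

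Apply the Proposition to $S'$ for a time $s$. Its constants do not depend on $s$, and the solution of (4) for $S'$ moves by $O(s)$. Letting $s\to0$ gives uniform convergence up to $T_1$. It also shows that the law at $T_1$ is $\varepsilon$-prepared for $(S',m(T_1))$ for every $\varepsilon$. We repeat the argument at most $n-1$ times. ∎

### B. Phase A, and phase C with $\gamma\ge1$

#### 1. Static estimates

On any box $\mathcal B_\varepsilon$, the $\nu$-probability of each value of the condensing components is of order $L^{-c}$. The initial law is thus bounded by $L^{o(1)}\pi/\pi(M\in\mathcal B_\varepsilon)\le L^C\pi$. By stationarity, every event $\mathcal A$ concerning only bulk sites satisfies

$$P\big(M(t)\in\mathcal B_\varepsilon,\ \eta_t\in\mathcal A\big)\le L^{o(1)}\pi(\mathcal A).\tag{15}$$

The conditions on $c$ give $\langle k_a^\alpha\rangle_\nu<\infty$ for some $\alpha>1$. Fix $\chi\in(1/\alpha,1)$. By Lemma 2, the following hold w.h.p. at all times in any bounded interval.

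1. Every site has $k_2u(k_1)\le\ln^2L$, and in phase A also $k_2\le\ln^2L$. This is because $k_2$ is geometric given $k_1$.
2. Fewer than $j_0$ pairs $(a,x)$ have $k_a(x)>L^\chi$, for a constant $j_0$. This is because $j$ such sites occur with probability $O(L^{j(1-\alpha\chi)})$.
3. Uniformly over intervals of the ring, the sum of $k_a\mathbf 1\{k_a\le L^\chi\}-\rho_a$ is $o(L)$. This follows from Bernstein's inequality.

The level sets of $h_i$ are intervals, whatever the set $S$. So item 3 also controls sums weighted by any such function. Item 1 and (1) show that

$$g_a(x)=1+O(L^{-1}\ln^2L)\quad\text{whenever } k_a(x) \text{ is of order } L.\tag{16}$$

They also give $\hat g_i=\nabla e(M_i)+o(1)$ on every box.

#### 2. No new clusters appear

Let $T_\varepsilon$ be the exit time from $\mathcal B_\varepsilon$. Call a pair $(a,x)$, with $a$ condensing and $x\notin S$, *$\delta$-large* if $k_a(x)\ge\delta L$. Consider the statement

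$(P_j)$: for all $\delta,\varepsilon,T>0$, w.h.p. there is no time up to $T\wedge T_\varepsilon$ with $j$ pairs that are $\delta$-large.

Item 2 gives $(P_{j_0})$. We show that $(P_{j+1})$ implies $(P_j)$ for $j\ge1$. The idea is that large pairs would last too long to be compatible with (15).

Consider the first time up to $T\wedge T_{2\varepsilon}$ at which $j$ pairs are $\delta$-large, and let $Z$ be the set of their sites. Let $\ell_Z$ be the smallest distance between points of $S\cup Z$. Put

$$r_Z=v+1/\ell_Z,\qquad t_Z=(R\,r_Z\ln^3L)^{-1}\le1 .$$

We claim that, outside an event of probability $o(1)$, these pairs remain $\delta/2$-large and $M$ remains in $\mathcal B_\varepsilon$ for a further time $t_Z$.

For each species, use (5) with the hitting probabilities of the set formed by $S$ and the sites of the chosen pairs of that species. Until the claim fails, (16) holds on this set. Over the time $t_Z$ the corresponding variables $X$ then have drift $O(\tau t_Zr_ZL^{-2}\ln^2L)=o(1)$ and bracket $O(\tau t_Zr_ZL^{-2})=o(1)$.

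By $(P_{j+1})$, for any fixed $\delta'<\delta/2$ no further pair is $\delta'$-large during this time. By items 2 and 3, each occupation number on the enlarged set, divided by $L$, therefore changes by at most $Cj_0\delta'+o(1)$. For small $\delta'$ the claim cannot fail.

Consequently, if such a time exists, then apart from an event of probability $o(1)$,

$$\sum_{1\le|Z|\le j}\frac1{t_Z}\int_0^{T+1}\mathbf 1\{M\in\mathcal B_\varepsilon,\ \text{each site of }Z\text{ carries a }\delta/2\text{-large pair}\}\,dt\ \ge1 .$$

We have $\sum_{|Z|=i}R\,r_Z\le CL^i\ln L$. By (15), the mean of the left side is at most $\sum_{i=1}^jL^{i(1-\alpha)+o(1)}$, which tends to zero. This proves $(P_j)$, and hence $(P_1)$.

#### 3. Proof of Theorem 1(c)

By $(P_1)$ and items 2 and 3, $X_i=M_i+\text{const}+o(1)$ up to $T\wedge T_{\varepsilon/2}$. The brackets in (6) are

$$R\int_0^t\sum_xg_a(x)\,\Gamma(h_i,h_j)(x)\,ds .$$

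Since $R\sum_x|\Gamma(h_i,h_j)|\le C$, Lemma 1 lets us replace $g_a(x)$ by $g_a(x_1)=1+o(1)$. The brackets therefore converge to $-(Q_{ij}+Q_{ji})t$.

Martingales with uniformly vanishing jumps and such limiting brackets converge to Brownian motion [18, Theorem 7.1.4]. We apply this after continuing them beyond $T_{\varepsilon/2}$ with an independent copy of $B$. The drift in (4) is Lipschitz on $\mathcal B_{\varepsilon/2}$, so Gronwall's lemma transfers the convergence to $M$. Each limiting coordinate has nondegenerate noise. Stopping on the boundary of $\mathcal B_\varepsilon$ is therefore almost surely continuous, and (c) follows. ∎

### C. Mean condensate size in phase B

We now prove Theorem 2, noting that $\beta=1/(1+\sigma)$. Put $y_j(t)=n\,m_j(t/(\kappa n^{1+\sigma}))$. For $w=\infty$, each surviving cluster sends mass at rate $y_j^{-\sigma}$ to the next survivor.

A cluster with initial mass $\xi$ and cumulative input $I$ thus evolves by

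$$y=\xi+I-K,\qquad \dot K=y^{-\sigma},\qquad K(0)=0,\tag{17}$$

until $y$ vanishes. From then on we set $K=\infty$. Its cumulative output is $J=\min(K,\xi+I)$, and $I_j=J_{j-1}$. A cluster of mass $y$ survives for at least a further time $\beta y^{1+\sigma}$.

We treat the open chain, where $I_1=0$. The appendix shows that closing the ring does not change the limits in Theorem 2. In the chain $\xi_j$ is independent of $I_j$, and while the cluster survives, (17) gives

$$\frac{\partial y_j(s)}{\partial\xi_j}=\exp\Big(\sigma\int_0^sy_j^{-1-\sigma}\Big).\tag{18}$$

Let $\lambda=C_2\ln t$. Let $\mathcal T$ be the geometric grid with ratio $1+\lambda^{-3}$ that descends from $t$ to its first point below $1/2$. It has $O(\lambda^4)$ points. Call $j$ *bad* if $\xi_j>\lambda$, or if it survives to some $s\in\mathcal T$ with $\int_0^sy_j^{-1-\sigma}>\lambda$.

By (18) and the bounded density of $\xi_j$, the latter event together with $y_j(s)\le t^4$ has probability at most $Ct^4e^{-\sigma\lambda}$. The total mass is at most $\sum_j\xi_j$, so the expected fraction of indices with $y_j(s)>t^4$ is at most $Ct^{-4}$. For large $C_2$ the expected fraction of bad indices is therefore at most $t^{-3}$.

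Put $\Lambda(s)=s^\beta\lambda^{1-\beta}$. If $j$ is not bad and survives to $s\in\mathcal T$, the inequalities of Hölder and Jensen give

$$J_j(s)\le\Lambda(s),\qquad\frac1s\int_0^sy_j\ge\Big(\frac s\lambda\Big)^\beta=\frac{\Lambda(s)}\lambda .\tag{19}$$

Summing the second bound over $j$ at $s=t$ proves the upper bound of Theorem 2.

For the lower bound, take $i>t$ with no bad index in $[i-t,i]$. As $n\to\infty$, such $i$ form an expected fraction at least $1-2t^{-2}$. Every cluster survives to the earliest grid time. Starting from $i$, we pass from a survivor at one grid time to a nearby survivor at the next.

Let $j$ survive to $s\in\mathcal T$, and write $\Lambda=\Lambda(s)\ge1$. Consider the $\lceil2\Lambda\rceil$ consecutive indices ending at $j$. By (19) and $\xi\ge1$, they hold mass at least $\Lambda$ at time $s$.

Let $j'$ be the first survivor among them. At all times up to $s$, the mass in $(j',j]$ is at most $3\Lambda\lambda+J_{j'}(s)\le4\Lambda\lambda$. By the second bound in (19), the window contains at most $5\lambda^2$ survivors. One of them has mass at least $\Lambda/(5\lambda^2)$, and so lives for at least a further time

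$$\beta\big(\Lambda/5\lambda^2\big)^{1+\sigma}=\beta\,5^{-1-\sigma}s\,\lambda^{-2-\sigma}>s\lambda^{-3}.$$

It therefore survives to the next grid time.

The total displacement is at most $\sum_{s\in\mathcal T}3\Lambda(s)\le C\lambda^4t^\beta<t$, so all windows stay inside $[i-t,i]$. Every such $i$ thus has a survivor at time $t$ within distance $C\lambda^4t^\beta$. This proves the lower bound. ∎

### D. Discussion

The exponents of [1] correspond to $\tau\sim L^{1/\beta}$. By (3), $1/\beta=1+\sigma$ for any fixed nonzero bias and $1/\beta=2+\sigma$ for symmetric hopping. These are all the entries of Tables I and II of [1]. For a weak bias $v=L^{-\chi}$ with $0\le\chi\le1$, we obtain the intermediate values $1/\beta=1+\sigma+\chi$.

Clusters are actually depleted on this time scale. For $\sigma<1$,

$$\frac{dE}{dt}=-\frac12\sum_{i\ne j}Q_{ij}\,|\nabla e(m_i)-\nabla e(m_j)|^2 .$$

The right side is bounded away from zero outside any neighbourhood of the equal partition of mass, and $E\ge0$. So a solution that starts below the free energy of the equal partition leaves all compact sets of positive masses within a finite time. In phase B, by concavity, this covers every unequal partition. For two clusters with masses $m<m'$, the smaller one evaporates at time

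$$\frac1{\kappa Q_{12}}\int_0^m\frac{dy}{y^{-\sigma}-(m+m'-y)^{-\sigma}} .$$

In phase C with $\gamma>1$, the time scale of [1] is right but the proposed mechanism is not. According to [1], species 2 is slaved to species 1 and is transferred almost only when a species 1 cluster vanishes. By Theorem 1(c), the species 2 masses instead perform a driftless Brownian motion, independent of species 1. With positive probability a cluster loses an arbitrarily large fraction of its species 2 particles while all species 1 masses stay close to their initial values.

## V. Conclusion

The clusters of the two-species process obey the single equation (4) in all condensate phases. The phase fixes the free energy and whether noise survives, and the bias fixes the exchange rates. In phase B the limit holds through all evaporations, and with a drive it has the predicted growth law up to logarithms, with $L\to\infty$ taken before $n\to\infty$.

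Three questions are not settled here: nucleation from a uniform state, the continuation past the first depletion in phases A and C, and the many-cluster growth law in the remaining cases.

## Appendix: Finite size effects of the ring

We compare the ring, marked by a tilde, with the open chain that has the same $\xi_j$. Fix $t$, and extend all inputs and outputs by zero to negative times. For $s\le t$, let $d_j(s)$ be the infimum of those $\varepsilon$ for which

$$J_j(r-\varepsilon)-\varepsilon\le\tilde J_j(r)\le J_j(r+\varepsilon)+\varepsilon\qquad\text{for all }r\le s,$$

truncated at $1$. Call a cluster *heavy* if $\xi\ge H:=t+4$. A heavy cluster has $y\ge1$ and $\dot J\le1$ up to time $t+1$. Every cluster therefore has $J(t+1)\le H+I(t+1)$.

*Any cluster amplifies errors by a controlled factor.* Let $d_{j-1}(s)<\varepsilon\le1/10$, and let $K^\xi$ solve (17) with input $I_j$. Increasing the supply $\xi+I$ decreases $K$. Also $K(\varepsilon)\le2\varepsilon$ for all masses at least $1-3\varepsilon$. Comparing solutions shifted in time by $\varepsilon$ gives

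$$K^{\xi_j+3\varepsilon}-2\varepsilon\le\tilde K_j\le K^{\xi_j-3\varepsilon}+2\varepsilon\qquad\text{on }[0,s].\tag{20}$$

Complete the graph of $K^\xi$ by a vertical half-line at the evaporation time, and parametrise it by $\ell=r+K$. Its time coordinate $U(\ell,\xi)$ satisfies

$$\partial_\ell U=\frac{y^\sigma}{1+y^\sigma},\qquad y=\big(\xi+I_j(U)+U-\ell\big)_+ .$$

Now $U$ is nondecreasing in $\xi$, and the right side is nondecreasing in $U$ and $\xi$. So the gap between two such curves is nondecreasing in $\ell$. Only $\ell\le\ell_*=2H+I_j(t+1)$ matters for the output up to time $t+1$. Hence (20) gives

$$d_j(s)\le2\varepsilon+U(\ell_*,\xi_j+3\varepsilon)-U(\ell_*,\xi_j-3\varepsilon).$$

The function $U(\ell_*,\cdot)$ is monotone, bounded by $\ell_*$ and independent of $\xi_j$. By the weak-type Hardy–Littlewood maximal inequality,

$$d_j(s)\le G_j\,d_{j-1}(s)\quad\text{for all }s\le t,\qquad P(G_j>x\mid I_j)\le C\ell_*/x,$$

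where we take $G_j\ge10$. The distance back to the last heavy cluster has a geometric tail, so $\langle\ell_*\rangle$ is bounded uniformly in $j$. Thus $\sup_j\langle\ln G_j\rangle<\infty$.

*Two consecutive heavy clusters contract errors.* If $j-1$ is heavy, then $|\tilde I_j(r)-I_j(r)|\le(t+2)d_{j-1}(r)$. If $j$ is also heavy, Gronwall's lemma gives

$$d_j(s)\le C_t\int_0^sd_{j-1}(r)\,dr .$$

Consider the norm $\sup_{s\le t}e^{-\omega s}d_j(s)$. Every step multiplies it by at most $G_j$, and a heavy pair multiplies it by at most $C_t/\omega$. Heavy pairs have positive frequency, and $j^{-1}\sum_{i\le j}\ln G_i$ is bounded in probability. As $\omega$ is arbitrary, $d_j(t)\to0$ in probability as $j\to\infty$, uniformly in $n\ge j$.

Finally, suppose $d_{j-1}(t)<\varepsilon$. By (20), survival of cluster $j$ to time $t$ can differ between ring and chain only if $\xi_j$ lies within $3\varepsilon$ of a threshold determined by $I_j$. This has probability $O(\varepsilon)$. The expected surviving fractions therefore differ by $o(1)$ as $n\to\infty$. ∎
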